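\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\dist}{dist}

\title{A Simple Massively Parallel Algorithm for Minimum Size Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-gather problem asks for a partition of $n$ points into clusters of at
least $r$ points each, with the largest radius as small as possible. For points
in $\mathbb{R}^d$, Epasto, Mahdian, Mirrokni and Zhong gave a fully scalable
algorithm in the Massively Parallel Computation (MPC) model with approximation
ratio $O(\log(1/\epsilon)/\sqrt{\gamma})$, using
$O(\gamma^{-1}\log(1/\epsilon)\log^{\epsilon}n\log\log n)$ rounds and
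$n^{1+\gamma+o(1)}d$ total space. Their proof rests on fast ruling set algorithms
for graphs of arbitrary degree.

We give a short proof that needs no such algorithm. It also removes $\epsilon$
from the bounds: in the same space, the ratio is $O(1/\sqrt{\gamma})$ and the
number of rounds is $O(\gamma^{-1}\log\log n)$. One random choice per point
produces blocks of $\Omega(r/\log^2 n)$ points, and Luby's algorithm on a graph of
polylogarithmic degree merges the blocks into clusters.
\end{abstract}

\section{Introduction}

Clustering is often used to hide an individual in a group of similar
individuals. What matters then is that no group is small, and the number of
groups is free. The $r$-gather problem~\cite{APF10} models this requirement. It
has a simple sequential approximation: greedily choose disjoint balls that
contain $r$ points each, and attach every other point to a nearby ball.

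Epasto, Mahdian, Mirrokni and Zhong~\cite{EMMZ22} parallelized this approach and
obtained a constant approximation in $O(\log^{\epsilon}n)$ MPC rounds. They
replace the greedy choice by a \emph{ruling set}, a set of well separated
vertices that comes close to every vertex, in a power of a near neighbor graph.
To find it, they sparsify the power graph and call the algorithm of Kothapalli,
Pai and Pemmaraju~\cite{KPP20}. That algorithm builds on the maximal independent
set (MIS) algorithms of Ghaffari~\cite{Gha16} and Ghaffari and
Uitto~\cite{GU19}, and so on round compression in sparsified graphs and on
shattering. Bhore, Filtser, Oh, Shin and Singh~\cite{BFO26} recently carried the
resulting trade-off over to doubling metrics, where it gives an
$O(\log\log\log n)$-approximation in $O((\log\log n)^2)$ rounds.

Ruling sets are the difficult part of this route. Very fast algorithms exist for
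graphs of low arboricity~\cite{BLMU26}. For general graphs, Cohen-Addad, Kuhn and
Parsaeian~\cite{CKP25} record it as open whether a constant ruling distance can be
reached in $(\log\log n)^{O(1)}$ rounds. In this paper we show that $r$-gather
does not need a ruling set of the near neighbor graph at all.

\subsection{The Model}

In the MPC model~\cite{KSV10,GSZ11}, an input of $N$ words is spread over
machines that have $\Theta(N^{\delta})$ words of memory each. Here $N=nd$, and a
coordinate occupies one word. In a round, every machine computes locally and then
sends and receives at most as many words as it can store. The \emph{total space}
is the memory of all machines together. An algorithm is \emph{fully scalable} if
it works for every constant $\delta\in(0,1)$. Bounds on the number of rounds may
hide a factor that depends on $\delta$.

\subsection{The Problem and Our Result}

The input is a set $P\subset\mathbb{R}^d$ of $n$ points and an integer
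$1\le r\le n$. A solution is a partition of $P$ into clusters of size at least
$r$, with a center for each cluster. Its cost is the largest distance from a point
to its center, and $\rho^*$ denotes the optimal cost. As in~\cite{EMMZ22}, the
ratio between the largest and the smallest distance in $P$ is at most $n^a$ for a
given constant $a$.

\begin{theorem}[MPC approximate $r$-gather, restatement of Theorem~\ref{thm:main}]
\label{thm:intro}
For every $\gamma\in(0,1)$, a fully scalable MPC algorithm computes an
$O(1/\sqrt{\gamma})$-approximate $r$-gather solution with probability
$1-O(1/n)$, in $O(\gamma^{-1}\log\log n)$ rounds and $n^{1+\gamma+o(1)}d$ total
space.
\end{theorem}

The main theorem of~\cite{EMMZ22}, their Theorem~1.1, has the same hypotheses,
success probability and space. Its ratio is larger by a factor
$\log(1/\epsilon)$, and its number of rounds by a factor
$\log(1/\epsilon)\log^{\epsilon}n$, for a parameter $\epsilon\in(0,1)$. (For
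$\epsilon$ near $1$, the logarithm is read as $\log(2+1/\epsilon)$, as in their
proof.) Theorem~\ref{thm:intro} therefore implies it for all $\epsilon$ at once.
We do not treat their variants of the problem or their dynamic algorithms.

We take $\gamma$ to be fixed and $n$ to be large in terms of $\gamma$ and
$\delta$. The constants in the ratio and in the number of rounds do not depend on
$\gamma$.\footnote{Hence the theorem also holds for some $\gamma_0(n)$ that tends
to $0$ slowly enough. Since $n^{\gamma_0(n)}=n^{o(1)}$, running the algorithm with
$\gamma_0(n)$ covers all smaller $\gamma$ as well.}

\subsection{Our Algorithm and Techniques}

Hashing turns the problem into one about graphs. Every vertex has at least $r$
neighbors, and we want clusters of size at least $r$ and constant diameter. The
obstacle to choosing disjoint neighborhoods quickly is that one vertex may lie in
very many of them. Such a vertex, however, is close to all the vertices that want
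it, and \emph{those vertices can form a cluster themselves}. We use this
observation twice.

\paragraph{Forming blocks.}
Let every point ask for $r$ of its neighbors. If a point is asked for at least
$r$ times, it can recruit the points that ask for it. If half of the neighbors
that a point asks for are in low demand, it can recruit these neighbors. Every
point has $r/2$ points of these two kinds within two hops, so it suffices to
let a random $\Theta(\log n/r)$ fraction of the points recruit. Each point then
chooses at random among $O(\log n)$ offers. This gives \emph{blocks} of size at
least $r/K$, where $K=O(\log^2 n)$.

\paragraph{Merging blocks.}
A block now needs at most $K$ nearby blocks to reach $r$ points. It requests
them, and every block accepts at most $K$ requests. A block that is never refused
has collected enough points. So has a block that refuses someone, because it
accepted $K$ others. The accepted requests form a graph of degree at most $2K$,
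in which Luby's algorithm selects disjoint neighborhoods.

\paragraph{Sources of the ideas.}
The reduction to a hashing graph, the truncated neighbor lists and the attachment
of leftover points follow~\cite{EMMZ22}, whose graph construction
adapts~\cite{HIS13}. Capping the number of edges that a vertex accepts is a known
way to sparsify a graph~\cite{Sol18,BCN20}, and a case split by the degrees of the
neighbors is common in work on ruling sets, for example~\cite{BLMU26}. The MIS
routine (Lemma~\ref{lem:mis}) is known, and we prove it for completeness. To our
knowledge, the two steps above, which replace the ruling set, are new. We use
without proof only the Chernoff bounds, MPC sorting and prefix sums, the
Johnson--Lindenstrauss lemma and Euclidean locality sensitive hashing. All of these
are also used in~\cite{EMMZ22}.

\subsection{Outline of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:offline} presents the
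two steps as offline graph algorithms, and Section~\ref{sec:mpc} implements them
in the MPC model.

\section{Notation and Preliminaries}\label{sec:prelim}

Points are ordered by their identifiers, and disjoint sets of points are ordered
by their smallest members. ``The first $k$'' elements of a set means all of them
if there are fewer than $k$. In a graph $G$, the neighborhood $\Gamma_G(x)$
includes $x$ itself. The \emph{diameter} of a vertex set is the largest value of
$\dist_G(x,y)$ for $x,y$ in the set; paths may leave the set. The graph $G^2$ joins
distinct vertices at distance at most $2$ in $G$.

We use two Chernoff bounds. If $X$ is a sum of independent indicator variables
with mean $\mu$, then
\begin{equation}\label{eq:chernoff}
\Pr[X\ge k]\le 2^{-k}\quad\text{for } k\ge 6\mu,
\qquad\qquad
\Pr[X\le \mu/2]\le e^{-\mu/8}.
\end{equation}

Given disjoint sets of vertices, a \emph{growth step} adds every uncovered vertex
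that has a covered neighbor to the first set that contains one of its neighbors.
The triangle inequality gives the following.

\begin{fact}\label{fac:grow}
If the sets have diameter at most $D$ and every vertex is within $j$ hops of one
of them, then $j$ growth steps extend them to a partition of the vertices into
sets of diameter at most $D+2j$.
\end{fact}

\section{Algorithms for $r$-Gather in Graphs}\label{sec:offline}

In this section $G$ is a graph on $P$, we write $\Gamma$ for $\Gamma_G$, and we
assume that $|\Gamma(x)|\ge r$ for all $x\in P$. Let $N(x)$ be the set of the first
$r$ points of $\Gamma(x)$, and put
\[
m=\lceil 100\ln n\rceil,\qquad K=m^2 .
\]

\subsection{Forming Blocks}

\begin{algorithm}[ht]
\small
\caption{Forming Blocks}\label{alg:blocks}
\begin{algorithmic}[1]
\STATE If $r\le K$, return the partition of $P$ into singletons.
\STATE Put each point into a set $S$ of \emph{samples}, independently with
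probability $m/(6r)$.
\STATE Each sample $s$ \emph{invites} the points of $N(s)$.\label{ln:invite}
\STATE Each point $x$ forms a set $L(x)$ consisting of the first $m$ samples in
$\Gamma(x)$ and the first $m$ samples that invited $x$.\label{ln:list}
\STATE Each $x$ with $L(x)\neq\emptyset$ picks an element of $L(x)$ uniformly and
independently. Let $Z_s$ be the set of points that picked $s$.
\STATE Keep the sets $Z_s$ of size at least $r/K$, apply $3$ growth steps, and
return the result.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:blocks}
With probability $1-O(n^{-2})$, Algorithm~\ref{alg:blocks} returns a partition of
$P$ into blocks of size at least $r/K$ and diameter at most $8$.
\end{lemma}

\begin{proof}
Singletons suffice if $r\le K$, so let $r>K$. Define $M(y)=\{x: y\in N(x)\}$. Call
$y$ \emph{heavy} if $|M(y)|\ge r$, and \emph{light} otherwise. Call $x$
\emph{good} if it is heavy or at least $r/2$ points of $N(x)$ are light. These
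notions do not depend on $S$.

Every point $v$ has a set $W(v)$ of at least $r/2$ good points within two hops. If
all points of $N(v)$ are good, take $W(v)=N(v)$. Otherwise some $x\in N(v)$ is not
good. Then more than $r/2$ points of $N(x)$ are heavy, hence good, and we take
these.

By~\eqref{eq:chernoff}, a fixed set of at most $r$ points contains more than $m$
samples with probability at most $2^{-m}$. A fixed set of at least $r/2$ points
contains no sample with probability at most $e^{-m/12}$. Both bounds are at most
$n^{-8}$. So with probability at least $1-3n^{-7}$:
\begin{enumerate}
\item[(a)] every $N(x)$ contains at most $m$ samples;
\item[(b)] for every light $y$, the set $M(y)$ contains at most $m$ samples;
\item[(c)] every $W(v)$ contains a sample.
\end{enumerate}
Fix such a set $S$. We claim that every good sample $s$ lies in $L(x)$ for at
least $r/2$ points $x$.
\begin{itemize}
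\item If $s$ is heavy, take any of the at least $r$ points $x\in M(s)$. The set
$N(x)$ contains $s$ and is an initial segment of $\Gamma(x)$. By (a), $s$ is among
the first $m$ samples in $\Gamma(x)$.
\item If $s$ is light, take any of the at least $r/2$ light points $x\in N(s)$. The
samples that invite $x$ are those in $M(x)$, and $s$ is one of them. By (b), all of
them are in $L(x)$.
\end{itemize}
Since $|L(x)|\le 2m$, the size of $Z_s$ is a sum of independent indicators with
mean at least $r/(4m)>m/4$. By~\eqref{eq:chernoff}, we have
$|Z_s|\ge r/(8m)\ge r/K$, except with probability $e^{-m/32}\le n^{-3}$. Thus, with
probability at least $1-n^{-2}$, the set $Z_s$ is kept for every good sample $s$.

The sets $Z_s$ are disjoint. They have diameter at most $2$, because
$Z_s\subseteq\Gamma(s)$. By (c), every point is within two hops of a good sample,
and so within three hops of a kept set. Fact~\ref{fac:grow} completes the proof.
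\end{proof}

\subsection{Merging Blocks}

\begin{algorithm}[ht]
\small
\caption{Merging Blocks}\label{alg:merge}
\begin{algorithmic}[1]
\STATE Each block $A$, with first point $x_A$, sends a \emph{request} to the first
$K$ blocks that meet $\Gamma(x_A)$, possibly including $A$ itself.\label{ln:request}
\STATE Each block accepts the first $K$ of the blocks that sent it a request. Let
$H$ be the graph in which two distinct blocks are adjacent if one accepted the
other.
\STATE Let $U(A)$ be the union of the blocks in $\Gamma_H(A)$. Call $A$ \emph{full}
if $|U(A)|\ge r$.
\STATE Compute an MIS $I$ of the subgraph $F$ of $H^2$ induced by the full blocks.
\STATE Apply $18$ growth steps in $G$ to the sets $U(C)$, $C\in I$, and return the
result.
\end{algorithmic}
\end{algorithm}

Every block sends at most $K$ requests and accepts at most $K$. So $H$ has maximum
degree at most $2K$, and $F$ has maximum degree at most $4K^2$.

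\begin{lemma}\label{lem:merge}
Given a partition of $P$ into blocks of size at least $r/K$ and diameter at most
$8$, Algorithm~\ref{alg:merge} returns a partition of $P$ into clusters of size at
least $r$ and diameter at most $62$.
\end{lemma}

\begin{proof}
Say that two blocks \emph{touch} if they are equal or an edge of $G$ joins them.
A block touches every block that it requests, so blocks adjacent in $H$ touch.

Every block $A$ touches a full block. To see this, note that the blocks requested
by $A$ contain at least $r$ points: either there are $K$ of them, or they cover
$\Gamma(x_A)$. If all of them accept $A$, then $A$ is full. If some block $B$
refuses $A$, then $B$ has accepted $K$ blocks, so $B$ is full.

The sets $U(B)$ and $U(C)$ intersect exactly when $\dist_H(B,C)\le 2$. Hence the
sets $U(C)$, $C\in I$, are disjoint. Each has size at least $r$ and diameter at
most $8+1+8+1+8=26$.

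Now let $x$ lie in a block $A$, and let $B$ be a full block that touches $A$. Since
$I$ is maximal, $U(B)$ shares a block with $U(C)$ for some $C\in I$, and this block
touches $B$. So $x$ is within $8+1+8+1=18$ hops of $U(C)$. By
Fact~\ref{fac:grow}, the final clusters partition $P$ and have diameter at most
$26+2\cdot 18=62$.
\end{proof}

\section{Algorithms in the MPC Model}\label{sec:mpc}

\paragraph{MPC primitives.}
Sorting and prefix sums on polynomially many items take $O(1)$ rounds and linear
total space, for every constant $\delta$~\cite{GSZ11}. They let us group items by
a key, remove duplicates, and compute the sum, the maximum or the first $k$ items
of every group. They also give a \emph{join}, in which each of many queries
receives a copy of the list stored under its key. To perform a join, reserve a slot
for each output item by prefix sums, and sort the slots together with the stored
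items. These operations take $O(1)$ rounds and space linear in their input and
output, even if a list does not fit on one machine.

\subsection{Graph Construction}

The next lemma is the hash family of Andoni and Indyk, of exponent $1/c^2+o(1)$,
with independent copies concatenated until the second bound holds.

\begin{lemma}[{\cite{AI06}; see also \cite[Section 3.2]{And09}}]\label{lem:lsh}
Fix $c>1$. For every $R>0$ and $t=O(\log n)$ there is a random function $h$ on
$\mathbb{R}^t$, which can be drawn, stored and evaluated in $n^{o(1)}$ time and
space, such that
\begin{enumerate}
\item $\Pr[h(x)=h(y)]\ge p$ if $\|x-y\|_2\le R$, where $p=n^{-4/c^2-o(1)}$;
\item $\Pr[h(x)=h(y)]\le n^{-4}$ if $\|x-y\|_2>cR$.
\end{enumerate}
\end{lemma}

Let $P\subset\mathbb{R}^t$ and $c=4/\sqrt{\gamma}$. Draw
$T=\lceil 3p^{-1}\ln n\rceil=n^{\gamma/4+o(1)}$ independent functions
$h_1,\dots,h_T$. A \emph{bucket} is a nonempty set of the form
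$\{x\in P:h_i(x)=z\}$. Let $G_R$ be the graph on $P$ that joins two points if they
share a bucket. We store only the buckets. They are computed in $O(1)$ rounds and
$n^{1+o(1)}T$ space, by pairing every point with every function and sorting the
values.

\begin{lemma}\label{lem:graph}
With probability at least $1-2/n$, all pairs at distance at most $R$ are adjacent
in $G_R$, and every edge of $G_R$ has length at most $cR$.
\end{lemma}

\begin{proof}
A pair at distance at most $R$ is missed with probability at most
$(1-p)^T\le n^{-3}$. A pair at distance more than $cR$ is joined with probability
at most $Tn^{-4}\le n^{-3}$. Take a union bound over the pairs.
\end{proof}

We access the graph only through the following subroutine.

\begin{lemma}\label{lem:labels}
Suppose that some points carry a one-word label. For any $X\subseteq P$ and
$k\ge1$, the first $k$ distinct labels in $\Gamma_{G_R}(x)$ can be listed for all
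$x\in X$ in $O(1)$ rounds and $O(T(n+k|X|))$ total space.
\end{lemma}

\begin{proof}
Compute the first $k$ distinct labels of every bucket. By a join, give each
$x\in X$ the lists of its $T$ buckets, and keep the first $k$ distinct labels among
them. This is correct because each of the first $k$ labels of a union is among the
first $k$ labels of any part that contains it.
\end{proof}

\subsection{Maximal Independent Set in a Graph of Low Degree}

We run Luby's algorithm~\cite{Lub86,ABI86}, analyzed as in~\cite{MRSZ11}, and speed
it up by collecting neighborhoods~\cite{LW10}. Czumaj, Davies and
Parter~\cite{CDP20} give a deterministic algorithm of this kind.

\begin{lemma}\label{lem:mis}
Let $F$ be an explicitly stored graph with at most $n$ vertices and degrees at most
$\Delta=4K^2$. With probability $1-O(n^{-2})$, an MIS of $F$ can be computed in
$O(\gamma^{-1}\log\log n)$ rounds and $n^{1+\gamma/2+o(1)}$ total space.
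\end{lemma}

\begin{proof}
In one \emph{step}, every remaining vertex draws a uniform priority from $[0,1]$.
The local minima enter the independent set, and they and their neighbors are
deleted.

Consider the remaining graph before a step. For an ordered pair $(u,v)$ of adjacent
vertices, let $\mathcal{E}_{uv}$ be the event that $u$ has the least priority among
all neighbors of $u$ and $v$. It has probability at least $1/(\deg u+\deg v)$, and
it deletes the $\deg v$ edges at $v$. For a fixed $v$ these events are disjoint, so
each edge is counted at most twice. The expected number of deleted edges is
therefore at least
\[
\frac12\sum_{(u,v)}\frac{\deg v}{\deg u+\deg v},
\]
which is half the number of edges. After $\lceil4\log_2 n\rceil$ steps no edge
remains, except with probability $n^{-2}$, and one more step completes the MIS.
The first $\lceil 5\log_2 n\rceil$ bits of the priorities decide all comparisons,
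except with probability $O(n^{-2})$.

Let $\ell$ be the largest power of two with $(\Delta+1)^{2\ell}\le n^{\gamma\delta/2}$.
Then $\ell=\Theta(\gamma\delta\log n/\log\log n)$, and every ball of radius $2\ell$
has at most $n^{\gamma\delta/2}$ vertices. A ball of radius $2j$ is the union of the
balls of radius $j$ around the vertices of a ball of radius $j$. So $O(\log\ell)$
joins, each of size at most $n^{1+\gamma\delta/2}$, list all balls of radius
$2\ell$. We do this once.

The status of a vertex after $\ell$ further steps depends only on the current
statuses, the next $\ell$ priorities and the adjacency lists of the vertices in its
ball of radius $2\ell$. These data take $n^{\gamma\delta/2+o(1)}$ words, so they fit
on one machine, and one join fetches them for all vertices. We can thus perform
$\ell$ steps in $O(1)$ rounds. The total is
$O(\log\ell+\ell^{-1}\log n)=O(\gamma^{-1}\log\log n)$ rounds.
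\end{proof}

\subsection{The MPC Algorithm for $r$-Gather}

\begin{theorem}\label{thm:main}
Let $P\subset\mathbb{R}^d$ be a set of $n$ points with aspect ratio at most $n^a$,
let $1\le r\le n$, and let $\gamma\in(0,1)$. With probability $1-O(1/n)$, a fully
scalable MPC algorithm finds an $r$-gather solution of cost
$O(\rho^*/\sqrt{\gamma})$. It uses $O(\gamma^{-1}\log\log n)$ rounds and
$n^{1+\gamma+o(1)}d$ total space.
\end{theorem}

\begin{proof}
Singletons are optimal for $r=1$, so let $r\ge2$.

\emph{Algorithm.} Compute the largest distance $D$ from the first point to another
point. Then $D/(2n^a)\le\rho^*\le D$, so one of the $O(\log n)$ scales
$R=4D/2^i$, $0\le i\le\lceil a\log_2 n\rceil+1$, lies in $[4\rho^*,8\rho^*)$.

Multiply all points by a scaled Gaussian matrix with $t=O(\log n)$ rows. By the
Johnson--Lindenstrauss lemma~\cite{JL84,DG03}, with probability at least $1-1/n$
every distance in $P$ changes by a factor in $[1,2]$. The product takes $O(1)$
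rounds and $O(ndt)$ space, by joins and sums. From now on we use the projected
points.

For all scales $R$ in parallel, run Algorithms~\ref{alg:blocks}
and~\ref{alg:merge} on $G_R$, and make the first point of each cluster its center.
Abandon a run if $|S|>nm/r$, if Algorithm~\ref{alg:blocks} does not return a
partition, or if the MIS computation does not finish within its bound. Among the
outputs that partition $P$ into clusters of size at least $r$, return the cheapest.

\emph{Rounds and space.} The following bounds hold at every scale, whatever the
degrees of $G_R$. We apply Lemma~\ref{lem:labels} a constant number of times:
\begin{itemize}
\item for line~\ref{ln:invite} of Algorithm~\ref{alg:blocks}, with $X=S$ and $k=r$,
labeling every point by its identifier;
\item for line~\ref{ln:list} of Algorithm~\ref{alg:blocks}, with $X=P$ and $k=m$,
labeling only the samples;
\item for line~\ref{ln:request} of Algorithm~\ref{alg:merge}, with $X$ the set of
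points $x_A$ and $k=K$, labeling every point by its block;
\item for each growth step, with $X=P$ and $k=1$, labeling every covered point by
its set.
\end{itemize}
Since $r|S|\le nm$, we have $k|X|\le nK$ in every case. All other work, apart from
the MIS, consists of $O(1)$ primitives on $n^{1+o(1)}$ words. In particular, $F$ has
$O(nK^2)$ edges and is built explicitly, so Lemma~\ref{lem:mis} applies to it. Each
scale thus takes $O(\gamma^{-1}\log\log n)$ rounds and $n^{1+\gamma/2+o(1)}$ space.
The total space is at most $n^{1+\gamma+o(1)}d$.

\emph{Approximation.} Consider the scale $R\in[4\rho^*,8\rho^*)$. After the
projection, every optimal cluster has Euclidean diameter at most $4\rho^*\le R$.
Under the event of Lemma~\ref{lem:graph}, we therefore have
$|\Gamma_{G_R}(x)|\ge r$ for all $x$. By~\eqref{eq:chernoff}, the event $|S|>nm/r$
has probability at most $2^{-m}$. Lemmas~\ref{lem:blocks}, \ref{lem:merge}
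and~\ref{lem:mis} now show that, with probability $1-O(1/n)$ in all, this run
outputs clusters of size at least $r$ and diameter at most $62$ in $G_R$. Its cost
is at most $62cR=O(\rho^*/\sqrt{\gamma})$. The returned solution is no more
expensive. Since the projection shrinks no distance, the same bound holds for the
original points.
\end{proof}

\end{document}
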